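# The complete sequence of Eves in neutral populations of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labbé gave a criterion for a continuous-state branching population to descend asymptotically from one ancestor, its Eve. For non-explosive mechanisms he showed that it also yields a complete sequence of Eves, which determines the lookdown labels. We give a necessary and sufficient condition for the complete sequence without assuming any branching, Markov or non-explosion property. When it fails, we find the conditional law of the labels. We apply the results to branching with competition and to Labbé's three conjectures on Λ-Fleming–Viot processes. Two of these hold under a logarithmic moment condition but are false in general.

## 1. Introduction

### 1.1 Known results

Let $Z$ be a continuous-state branching process (CSBP) with lifetime $T$ and diffusion coefficient $\sigma$. Labbé [9, Theorem 2] proved that an Eve exists almost surely if and only if

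$$\int_0^T\frac{\sigma^2}{Z_s}\,ds+\sum_{s<T}\Big(\frac{\Delta Z_s}{Z_s}\Big)^2=\infty\quad\text{a.s.}\tag{1}$$

See also [3, Theorem 6.1]. If (1) holds and $Z$ does not explode, he used the branching property to construct a second Eve, a third, and so on. He showed that they are the only possible initial types of a lookdown representation [9, Theorems 5 and 7].

Duquesne and Labbé [4] classified the limiting frequencies for every branching mechanism, and Foucart and Ma [6] studied the growth of the dominant families. For arbitrary finite neutral populations, Foxall and Labossière [7] proved the analogue of (1). They showed that it characterises identifiability of the lowest lookdown path, and obtained partial results for higher ranks.

For Λ-Fleming–Viot processes the first Eve always exists [1]. Labbé [10] obtained the complete sequence under regular variation of index in $(1,2]$, and for $\Lambda(dx)=dx$. He proved that it does not exist if $\int x^{-1}\log(1/x)\Lambda(dx)<\infty$. He made three conjectures.

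* **(C1)** If the coalescent comes down from infinity, no two types die simultaneously.
* **(C2)** If it has no dust and stays infinite, the complete sequence exists.
* **(C3)** If it has dust and $\int x^{-1}\log(1/x)\Lambda(dx)=\infty$, every initial lookdown type acquires positive frequency, but the complete sequence does not exist.

### 1.2 The model

An *environment* consists of $T\in(0,\infty]$, a continuous nondecreasing function $A$ on $[0,T)$ with $A_0=0$, and numbers $x_t\in[0,1)$, $0<t<T$, such that

$$V_t:=A_t+\sum_{s\le t}x_s^2<\infty\qquad(t<T).$$

Put $V_T=V_{T-}$. We use the lookdown construction of Donnelly and Kurtz [3]. At time $0$, level $k\ge1$ carries a particle of type $U_k$, where the $U_k$ are i.i.d. uniform on $[0,1]$. Independent *events* mark sets of levels:

* each pair of levels is marked at the times of a Poisson process of intensity $dA$;
* at each time $t$ with $x_t>0$, every level is marked independently with probability $x_t$.

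At an event, the particle at the lowest marked level places a child at each other marked level. The old particles keep their order and fill the levels not taken by children.

Let $\eta_t$ be the sequence of types at time $t$, and $\rho_t$ its empirical measure. A random environment is treated by conditioning on it. For a CSBP, the choice

$$A_t=\int_0^t\sigma^2Z_s^{-1}ds,\qquad x_t=\Delta Z_t/Z_t\tag{2}$$

is exactly the construction of [9, §3.2], and $Z_t\rho_t$ is the measure-valued branching process.

Let $L^k_t$ be the lowest level of type $U_k$, or $\infty$ if there is none. Up to a shift, this is the fixation line of [8, 12]. Define

$$\zeta_k=\inf\{t:L^k_t=\infty\}\wedge T,\qquad R^k_t=1-\rho_t(\{U_1,\dots,U_{k-1}\}),\qquad J_k=\sum_{n\text{ visited by }L^k}\frac1n .$$

The *$k$-th Eve exists* on the event

$$E_k=\Big\{\lim_{t\uparrow\zeta_k}\rho_t(\{U_k\})/R^k_t=1\Big\}.$$

This covers both the "persistence" and the "predominance" of [9]. We index $\rho$ by $D=\mathbb Q\cap[0,T)$ and take its limits along $D$. For càdlàg versions of the frequencies these are ordinary limits.

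### 1.3 Results

A *corridor* is a pair $(b,B)$ with $b\in(0,T]$ and $B\subset(0,b)$, such that $B\cap(0,t]$ is finite for $t<b$ and

$$y_t=\prod_{s\in B,\ s\le t}(1-x_s)$$

satisfies $y_{b-}=0$ if $b<T$. Its *cost* is

$$\mathcal C(b,B)=\sum_{s\in B}y_{s-}+\int_{(0,b)\setminus B}\frac{dV_s}{y_s}.$$

**Theorem 1.** In every environment, $P(E_1)=1$ if and only if $V_T=\infty$. Moreover, the following are equivalent.

1. $P(E_k)=1$ for all $k\ge1$.
2. $P(E_k)=1$ for some $k\ge2$.
3. Every corridor has infinite cost.
4. $J_k=\infty$ a.s. for every $k\ge2$ (equivalently, for some $k\ge2$).
5. The sequence $(U_k)$ is a.s. a measurable function of $\rho$.

The first sentence is Labbé's criterion. It concerns only the corridor $(T,\emptyset)$, whose cost is $V_T$. The equivalence is the main new result. The other corridors are needed: if $T=\infty$, $A=0$ and the only events are $x_n=1/2$, $n\in\mathbb N$, then $V_T=\infty$ but $\mathcal C(\infty,\mathbb N)=2$.

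The next result has no hypothesis. In particular, it covers the explosive and non-Eve branching mechanisms excluded from [9, Theorem 7]. For $t<\zeta_k$, let $\mu^k_t$ be $\rho_t$ conditioned on the complement of $\{U_1,\dots,U_{k-1}\}$.

**Theorem 2.** Almost surely, $\mu^k_t$ has a weak limit $\mu^k$ as $t\uparrow\zeta_k$. It is the conditional law of $U_k$ given the whole process $\rho$ and $U_1,\dots,U_{k-1}$. Up to null sets,

$$E_k=\{\mu^k\text{ is a Dirac mass}\}=\{\mu^k=\delta_{U_k}\}.$$

For the first application, let $Z_0=1$ and

$$dZ_t=-\gamma_tZ_t\,dt+\sigma\sqrt{Z_t}\,dw_t+\int_{h\le1}\int_0^{Z_{t-}}h\,\tilde N(dt,dh,dv)+\int_{h>1}\int_0^{Z_{t-}}h\,N(dt,dh,dv)$$

up to the limit $T$ of the exit times from $(1/n,n)$. Here $w$ is a Brownian motion, $N$ is a Poisson measure of intensity $dt\,\Pi(dh)\,dv$ with $\int(1\wedge h^2)\Pi(dh)<\infty$, and $\gamma$ is predictable and locally bounded on $[0,T)$. Constant $\gamma$ gives a CSBP, and $\gamma_t=\gamma+cZ_{t-}$ gives logistic branching [11]. Use the environment (2).

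**Theorem 3.** If $\sigma>0$ or $\int_0^1h\,\Pi(dh)=\infty$, then all Eves exist a.s. on $\{\sup_{t<T}Z_t<\infty,\ \sup_{t<T}\gamma_t<\infty\}$.

For the second application, let $\Lambda\ne0$ be a finite measure on $[0,1)$. Put $a=\Lambda(\{0\})$ and $\nu(dx)=x^{-2}\Lambda(dx)$ on $(0,1)$. The Λ-Fleming–Viot process has $T=\infty$, $A_t=at$, and points $(t,x_t)$ forming a Poisson process of intensity $dt\,\nu(dx)$. It has *dust* if $a=0$ and $\int x\,\nu(dx)<\infty$. Set

$$\lambda_n=a\binom n2+\int P(\mathrm{Bin}(n,x)\ge2)\,\nu(dx),\qquad \ell(x)=\log\frac1{1-x},$$

$$M(z)=1+\int_{(1/2,1)}(z\wedge\ell(x))\,\nu(dx),\qquad H(z)=\frac z{M(z)}.$$

For a sequence $g$ decreasing to $0$, put

$$\Sigma(g)=\sum_{n\ge2}\big(g(n)-g(n+1)\big)H(\log(n+1)).$$

**Theorem 4.**

* **(a)** If the coalescent comes down from infinity, then $\zeta_{k+1}<\zeta_k$ a.s. for all $k$.
* **(b)** If there is no dust and $\int\ell\,d\Lambda<\infty$, all Eves exist a.s.
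* **(c)** If there is dust, $P(E_k)=0$ for all $k\ge2$. The probability that every $U_k$ acquires positive frequency is $1$ if $\int_0^{1/2}xH(\log(1/x))\,\nu(dx)=\infty$, and $0$ otherwise.
* **(d)** Suppose $\lambda_n/n\asymp g(n)$, where $g$ decreases to $0$. If $\Sigma(g)=\infty$, all Eves exist a.s. Otherwise $P(E_k)=0$ for all $k\ge2$.

When the coalescent stays infinite, Theorem 2 and induction identify $\bigcap_kE_k$ with the existence of an infinite sequence of Eves as defined in [10]. Thus (C1) and the second half of (C3) are true. So are (C2) and the first half of (C3) when $\int\ell\,d\Lambda<\infty$, because then $H(z)\asymp z$.

**Counterexamples.** For $\alpha\in(0,1)$ and $\beta>0$, take

$$\Lambda(dx)=\frac{\mathbf 1_{x\le1/2}\,dx}{(\log(1/x))^{\beta}}+\frac{\mathbf 1_{x>1/2}\,dx}{(1-x)\ell(x)^{1+\alpha}}.$$

Then $\lambda_n\asymp\int(n^2\wedge x^{-2})\Lambda(dx)\asymp n(\log n)^{-\beta}$, and $H(z)\asymp z^\alpha$ for large $z$.

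* For $\beta\le1$ there is no dust and the coalescent stays infinite. By (d), the complete sequence exists exactly when $\alpha\ge\beta$. So **(C2) is false**.
* For $1<\beta\le2$ the hypotheses of (C3) hold. By (c), every type acquires positive frequency exactly when $\beta\le1+\alpha$. So **the first half of (C3) is false**.

To my knowledge these results are new beyond the special cases in §1.1, with one qualification. Blancas, González Casanova, Hummel and Palau [2] state a formula for the order of extinction of finitely many alleles, for every Λ that comes down from infinity. That formula excludes ties, so for Theorem 4(a) I claim only an independent proof.

## 2. Preliminaries

We use two standard facts about sums over events, both proved by stopping.

* **(M1)** A sum of nonnegative terms is a.s. finite where its compensator is finite. The converse holds if the terms are bounded.
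* **(M2)** A compensated sum converges a.s. where its predictable quadratic variation is finite.

Constants $c,C>0$ may change from line to line.

### 2.1 Motion of a line

At an event, let $\pi(j)$ be the $j$-th unmarked level, with $\pi(0)=0$. The particle at level $n$ moves to

$$\theta(n)=\max(n,\pi(n-1)).$$

It moves exactly when at least two of the first $n$ levels are marked. The expected number of such events in $(s,t]$ is at most $\binom n2(V_t-V_s)$. Jumps are finite, so $L^k_{\zeta_k-}=\infty$ if $\zeta_k<T$.

At an event of size $x$, the probability of moving is

$$p(n,x)=P(\mathrm{Bin}(n,x)\ge2)\asymp(nx)^2\wedge1\qquad(n\ge2).$$

Also, $\pi(n-1)$ is a sum of $n-1$ independent geometric variables of parameter $1-x$. With $\psi_x(n)=nx-1+(1-x)^n\in[0,n^2x^2/2]$, this gives

$$E\theta(n)=\frac{n-1+(1-x)^n}{1-x}=n+\frac{\psi_x(n)}{1-x},\tag{3}$$

$$\operatorname{Var}\theta(n)\le\frac{nx}{(1-x)^2},\qquad E(\theta(n)-n)^2\le\frac{n^2x^2}{(1-x)^2}.\tag{4}$$

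For the last bound, use $(\theta(n)-n)^2\le Y(Y-1)$, where $Y=\pi(n-1)-(n-1)$ is negative binomial.

### 2.2 Exchangeability

Let $\mathcal F_t=\sigma(\rho_s:s\in D,\ s\le t)$. We recall why, as in [3], **given $\mathcal F_t$ the sequence $\eta_t$ is i.i.d. with law $\rho_t$.**

For $s<t$, partition the levels at time $t$ by their ancestor at time $s$. This partition is independent of the past at time $s$. It is exchangeable, since the backward merging rules are symmetric. Its $j$-th block, in order of least elements, receives the type $\eta_s(j)$.

Hence, if $\eta_s$ is conditionally i.i.d. given a σ-field $\mathcal H$ of the past, then $\eta_t$ is exchangeable given $\mathcal H$. By de Finetti's theorem it is i.i.d. $\rho_t$ given $\mathcal H$ and $\rho_t$. Induction over finite sets of times and a monotone class argument prove the claim.

The paintbox representation also gives

$$\rho_t=\sum_jX^j_t\delta_{U_j}+\Big(1-\sum_jX^j_t\Big)\mathrm{Leb},\tag{5}$$

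where the weights depend only on the events.

For $t\in D$, the event $\{t<\zeta_k\}$ says, up to null sets, that $\rho_t$ is not carried by $k-1$ points. It therefore lies in $\mathcal F_t$ and equals $\{R^k_t>0\}$. On this event $U_1,\dots,U_k$ are the first $k$ distinct values of $\eta_t$, and so:

* **(S1)** Given $\mathcal F_t$ and $U_1,\dots,U_{k-1}$, the law of $U_k$ is $\mu^k_t$.
* **(S2)** Given $\mathcal G_t=\mathcal F_t\vee\sigma(U_1,\dots,U_k)$, the gaps $\Gamma_j=L^j_t-L^{j-1}_t$, $1\le j\le k+1$, are independent and geometric with parameters $R^j_t$. Here $L^0=0$, and parameter $0$ means an infinite gap.

Put $q_t=R^{k+1}_t/R^k_t$ for $t<\zeta_k$, and $q_t=0$ afterwards. Given $\mathcal G_t$, this is the probability that $L^{k+1}_t<\infty$ and exactly one level below it has type $U_k$. That event decreases with $t$, so $q$ is a bounded supermartingale. Thus $q_*=\lim_{t\uparrow\zeta_k}q_t$ exists, and $E_k=\{q_*=0\}$.

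For $k=1$,

$$Eq_t=P(L^2_t=2)=e^{-A_t}\prod_{s\le t}(1-x_s^2).$$

This proves the first sentence of Theorem 1.

## 3. Proof of Theorem 2

For continuous $f\ge0$, (S1) shows that $\mu^k_t(f)\mathbf 1_{t<\zeta_k}$ is a conditional expectation of the decreasing process $f(U_k)\mathbf 1_{t<\zeta_k}$. It is therefore a bounded supermartingale and has left limits. A countable dense family of such $f$ gives the weak limit $\mu^k$.

Let $D_n\uparrow D$ be finite sets containing $0$. Let $s_n$ be the last point of $D_n$ strictly before $\zeta_k$. We claim that $\mu^k_{s_n}$ is the law of $U_k$ given

$$\mathcal H_n=\sigma(\rho_r,\ r\in D_n;\ U_1,\dots,U_{k-1}).$$

Fix $s\in D_n$. Let $N$ be the number of particles at time $s$ with descendants at the next point of $D_n$, and put $N=0$ if there is no next point. These particles occupy the first $N$ levels. Given $\mathcal F_s$ and all events after $s$, the sequence $\eta_s$ is i.i.d. $\rho_s$, and $\kappa=\max(N,L^{k-1}_s)$ is a stopping time for it.

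Reveal also its first $\kappa$ terms. The information now revealed determines all $\rho_r$, $r\in D_n$, and hence whether $s_n=s$. On $\{s_n=s\}$ it determines $U_1,\dots,U_{k-1}$, and $\kappa<L^k_s<\infty$. There, $U_k$ is the first term after $\kappa$ outside $\{U_1,\dots,U_{k-1}\}$, so its conditional law is $\mu^k_s$. The claim follows by the tower property.

Since $s_n\uparrow\zeta_k$, martingale convergence shows that $\mu^k$ is the asserted conditional law. In particular, if it is a Dirac mass, it is a.s. $\delta_{U_k}$.

It remains to prove $\mu^k(\{U_k\})=1-q_*$. The portmanteau theorem gives "$\ge$". Let $I=(U_k-\varepsilon,U_k+\varepsilon)$. Conditioning on the events and on $U_k$ in (5) gives $E\mu^k_{s_n}(I\setminus\{U_k\})\le2\varepsilon$. The portmanteau theorem and Fatou's lemma then give

$$E\mu^k(\{U_k\})\le E\mu^k(I)\le E(1-q_*)+2\varepsilon.$$

Let $\varepsilon\to0$. ∎

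## 4. Two fixation lines

Fix $k\ge2$. For $t<\zeta_k$ put $Q_t=L^k_t/L^{k+1}_t$, which is $0$ if $L^{k+1}_t=\infty$. Write

$$\chi(n,m)=\frac{(m-n)(m-n+1)}{m(m+1)}.$$

**Lemma 5.** Condition on the whole path of $L^{k+1}$, and on $L^k$ before a given jump $m\to m'$ of $L^{k+1}$. Suppose $L^k$ goes from $n$ to $n'\ge n$ at that time. With $Q=n/m$,

$$E\frac{n'}{m'}\le Q-\frac{Q(1-Q)}m,\qquad E\chi(n',m')\le\frac{m+1}{m-1}\chi(n,m).\tag{6}$$

Consequently $Q_*=\lim_{t\uparrow\zeta_k}Q_t$ exists a.s., and $Q_*\in\{0,1\}$ a.s. on $\{J_{k+1}=\infty\}$.

*Proof.* Under the conditioning, $\pi(m-1)=m'$ and $\{\pi(1),\dots,\pi(m-2)\}$ is a uniform subset of $\{1,\dots,m'-1\}$. So the $m-1$ spacings form a uniform composition of $m'$, and $E\pi(n-1)=(n-1)m'/(m-1)$.

We have $n'=\pi(n-1)+\mathbf 1\{\pi(n-1)=n-1\}$. The probability of the last event is largest when $m'=m+1$, where it equals $(m-n+1)(m-n)/(m(m-1))$. Hence

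$$E\frac{n'}{m'}\le\frac{n-1}{m-1}+\frac{(m-n+1)(m-n)}{(m+1)m(m-1)}=\frac nm-\frac{n(m-n)}{m(m^2-1)},$$

which implies the first inequality.

Next, $m'-n'\le S:=\pi(m-1)-\pi(n-1)$, a sum of $d=m-n$ spacings. Its law is

$$P(S=s)=\binom{s-1}{d-1}\binom{m'-s-1}{n-2}\Big/\binom{m'-1}{m-2}.$$

Vandermonde's identity gives $E[S(S+1)]=d(d+1)\,m'(m'+1)/(m(m-1))$. This proves the second inequality.

Before $\zeta_{k+1}$, the lower line jumps only when the upper one does. Along the jumps of the upper line, $Q$ is thus a bounded supermartingale. It converges, and the sum of $Q(1-Q)/m$ over these jumps is a.s. finite. If $\zeta_{k+1}<\zeta_k$, the limit is $0$ and $Q$ stays at $0$. Both conclusions follow. ∎

**Lemma 6.** Almost surely $Q_*<1$, and $E_k=\{Q_*=0\}$. In particular,

$$\{J_{k+1}=\infty\}\subset E_k\quad\text{a.s.}\tag{7}$$

*Proof.* We first approach $\zeta_k$ from below by $(\mathcal G_t)$-stopping times. Fix $\varepsilon>0$, $b\in D$ and a grid $0=t_0<\dots<t_r=b$ in $D$. Let $\tau$ be the first grid point where $R^k\le\varepsilon$, or $b$ if there is none.

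If $\tau\ge\zeta_k$, then for some $i$ we have $t_i<\zeta_k\le t_{i+1}$ and $R^k_{t_i}>\varepsilon$. By (S2), $P(L^k_t=n,R^k_t>\varepsilon)\le k(1-\varepsilon)^{n/k-1}$. So for every $N$,

$$P(\tau\ge\zeta_k)\le P(\exists i:L^k_{t_i}\le N,\ L^k_{t_{i+1}}=\infty)+V_b\sum_{n>N}kn^2(1-\varepsilon)^{n/k-1}.$$

The second term is small for large $N$. For fixed $N$, the first tends to $0$ with the mesh, since an exploding line exceeds $N$ strictly before it explodes. Taking $\varepsilon=1/j$, $b=b_j\uparrow T$ and fine grids, we get stopping times $\tau_j$ with $P(\tau_j<\zeta_k)\to1$.

By (S2), $P(L^k_{\tau_j}\le N,\ R^k_{\tau_j}\le1/j)\le N/j$. For $u<b_j$ it follows that

$$P(\tau_j\le u<\zeta_k)\le N/j+P(N<L^k_u<\infty).$$

Thus $\tau_j\to\zeta_k$, and $(q_{\tau_j},Q_{\tau_j})\to(q_*,Q_*)$, in probability.

A geometric variable $\Gamma$ of parameter $R>0$ satisfies $P(R\Gamma<\delta)\le\delta$ and $P(R\Gamma>1/\delta)\le\delta$. Also $R^kL^k\ge R^k\Gamma_k$, and $R^kL^k$ has conditional mean at most $k$. At time $\tau_j<\zeta_k$, either $q=Q=0$ or

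$$\frac{q(1-Q)}Q=\frac{R^{k+1}\Gamma_{k+1}}{R^kL^k}.$$

So with probability at least $1-(k+3)\delta-o(1)$ we have $\delta^2Q\le q(1-Q)\le\delta^{-2}Q$ at time $\tau_j$. Letting $j\to\infty$, we see that a.s. there is $\delta>0$ with

$$\delta^2Q_*\le q_*(1-Q_*)\le\delta^{-2}Q_*.$$

Hence $Q_*\ne1$, and $Q_*=0$ if and only if $q_*=0$. Lemma 5 now gives (7). ∎

## 5. Proof of Theorem 1

**Step 1. If $P(J_k<\infty)>0$ for some $k\ge2$, then some corridor has finite cost.**

Write $L=L^k$ and $\zeta=\zeta_k$. Define the predictable set

$$B=\{t<\zeta:x_tL_{t-}>1\}.$$

It is finite on each $(0,t]$ with $t<\zeta$. Off $B$ we have $x_t\le1/2$.

The sum of $1/L_{t-}$ over the jumps of $L$ has compensator

$$\int\tfrac12(L_t-1)\,dA_t+\sum_tp(L_{t-},x_t)/L_{t-}.$$

By (M1), a.s. on $\{J_k<\infty\}$,

$$\sum_{t\in B}\frac1{L_{t-}}+\int_{(0,\zeta)\setminus B}L_{t-}\,dV_t<\infty.\tag{8}$$

Let $y$ be the product associated with $B$. Put $W=yL$ and $\delta_t=W_t/W_{t-}-1>-1$.

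Off $B$, we have $\delta_t\ge0$, and by (3) the compensator of $\sum\delta_t$ is at most $\int L_{t-}dV_t$. On $B$, (3) and (4) show that the conditional mean of $\delta_t$ lies in $[-1/L_{t-},0]$ and its conditional variance is at most $1/L_{t-}$.

By (M1) and (M2), a.s. on (8) the series $\sum_{t<\zeta}\delta_t$ converges and $\sum_{t<\zeta}\delta_t^2<\infty$. Therefore $W$ has a limit in $(0,\infty)$ at $\zeta$, and $y\asymp1/L$ on $[0,\zeta)$. If $\zeta<T$, then $L_{\zeta-}=\infty$ and so $y_{\zeta-}=0$. For any such realisation, $(\zeta,B)$ is a corridor, and its cost is finite by (8).

**Step 2. If some corridor $(b,B)$ has finite cost, then $P(E_k^c\cap\{J_k<\infty\})>0$ for every $k\ge2$.**

Suppose first that $y_{b-}>0$. Then $b=T$, $B$ is finite, and $V_T<\infty$. With positive probability no event ever marks two of the first $k+1$ levels. Then $Q\equiv k/(k+1)$ and $J_k=1/k$, and Lemma 6 applies.

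Now suppose $y_{b-}=0$. Let $\varepsilon=1/200$. Choose $r<b$ such that $y_r\le\min(\varepsilon,1/k)$ and the cost accumulated on $(r,b)$ is at most $\varepsilon$. Off $B$ on $(r,b)$, we then have $x_t^2\le\varepsilon$. Put $n=\lceil1/y_r\rceil\ge k$.

With positive probability $(L^k_r,L^{k+1}_r)=(n,n+1)$. Indeed, some $s\le r$ has $x_s>0$. It suffices that the event at $s$ marks levels $1,\dots,n-k+1$ and leaves the next $k$ unmarked, and that no other event in $(0,r]$ marks two of the first $n+1$ levels.

Condition on these positions, and let $L$ be either line. Then $W=yL$ has $W_r\in[1,2]$. Stop $W$ when it leaves $[1/2,3]$. By (3) and (4), its increments on $(r,b)$ up to that time consist of three parts:

* nonnegative increments off $B$, of total expectation at most $9\int_{(r,b)\setminus B}dV/y\le9\varepsilon$;
* conditional means on $B$, each in $[-y_{t-},0]$, with total in $[-\varepsilon,0]$;
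* a martingale on $B$, of total variance at most $3\sum_{t\in B,\,t>r}y_{t-}\le3\varepsilon$.

An exit requires the first part to exceed $1/2$, or the third to exceed $1/4$ in absolute value. By the inequalities of Markov and Doob, this has probability at most $18\varepsilon+48\varepsilon$.

So with probability at least $1-132\varepsilon>0$, neither line exits. Then $\zeta_k=\zeta_{k+1}=b$ and $Q\ge1/6$ on $[r,b)$. By Lemma 6, $E_k$ fails and $J_{k+1}<\infty$. Every jump of $L^k$ is a jump of $L^{k+1}$, and $\inf Q>0$, so $J_k<\infty$ too.

**Step 3. Conclusion.**

Steps 1 and 2 show that condition 3 is equivalent to both forms of condition 4. Under condition 3, (7) gives $E_k$ a.s. for $k\ge2$, and $V_T=\mathcal C(T,\emptyset)=\infty$ gives $E_1$ a.s. So 3 implies 1, which implies 2. Step 2 shows that 2 implies 3.

Finally, use Theorem 2. Under condition 1, each $U_k$ is the mean of $\mu^k$, hence by induction a function of $\rho$. Under condition 5, each conditional law $\mu^k$ is a Dirac mass, so condition 1 holds. ∎

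## 6. Proof of Theorem 3

Put

$$\Psi_0(u)=\tfrac12\sigma^2u^2+\int_{(0,1]}(e^{-uh}-1+uh)\,\Pi(dh),\qquad \varphi_0(u)=\Psi_0(u)/u.$$

The formula $\varphi_0(u)=\sigma^2u/2+\int_{(0,1]}\int_0^h(1-e^{-uv})\,dv\,\Pi(dh)$ shows that $\varphi_0$ is concave with positive derivative. By hypothesis it is unbounded.

Let $L=L^k$ with $k\ge2$, and put $u_t=L_t/Z_t$. Work in the joint filtration of the driving noise and the events. A jump $h$ of $Z$ has $x=h/(Z+h)$. By (3), it changes $u$ in mean by $((1+h/Z)^{-L}-1)/Z$. Itô's formula gives the drift of $u$ as

$$\gamma u+\frac{\sigma^2L(L+1)}{2Z^2}+\int\Big[(1+h/Z)^{-L}-1+uh\mathbf 1_{h\le1}\Big]\Pi(dh).$$

For fixed $L$ and $Z$, this is at most $\gamma u+E\Psi_0(Y)$, where $ZY$ has the Gamma$(L,1)$ law. Since $\Psi_0$ increases and $\Psi_0(v)/v^2$ is nonincreasing,

$$E\Psi_0(Y)\le\Psi_0(u)(1+EY^2/u^2)\le3\Psi_0(u).$$

By concavity, the nonnegative process $\log(1+\varphi_0(u_t))$ therefore has drift at most $(3+\gamma_t^+)\,u_t\varphi_0'(u_t)$.

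On the other hand, the sum of $1/L_{t-}$ over the jumps of $L$ has compensator density

$$\frac{\sigma^2(L-1)}{2Z}+\frac1u\int p\Big(L,\frac h{Z+h}\Big)\Pi(dh)\ \ge\ c\Big(\sigma^2u+\frac1u\int(u^2h^2\wedge1)\,\Pi(dh)\Big)\ \ge\ c\,u\varphi_0'(u).$$

Consider the event that $J_k<\infty$ and that $Z$ and $\gamma$ are bounded above. There, $\int_0^{\zeta_k}u_t\varphi_0'(u_t)\,dt<\infty$ by (M1). Stopping and the convergence theorem for nonnegative supermartingales show that $\log(1+\varphi_0(u_t))$ is bounded. Hence $u$ is bounded.

It follows that $L=uZ$ is bounded and $Z\ge2/u$ is bounded away from $0$. So $\zeta_k=T=\infty$, and $u$ stays in a compact subset of $(0,\infty)$. This contradicts the finiteness of the integral.

Thus $J_k=\infty$ a.s. on the event in the theorem. Apply Theorem 1 conditionally on $(Z,\gamma)$. ∎

## 7. Proof of Theorem 4

We now average over the Poisson environment. Each $L^k$, $k\ge2$, is a Markov chain that leaves $n$ at rate $\lambda_n$. By (M1),

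$$J_k=\infty\iff\int_0^{\zeta_k}\frac{\lambda_{L^k_t}}{L^k_t}\,dt=\infty\quad\text{a.s.},\tag{9}$$

and $EJ_k$ equals the mean of this integral.

Put $\psi(n)=a\binom n2+\int\psi_x(n)\,\nu(dx)$ and $\varphi(n)=\psi(n)/n$. Direct calculation gives

$$\varphi(n)-\varphi(n-1)=\frac{\lambda_n}{n(n-1)}=\frac a2+\int\!\!\int_0^xv(1-v)^{n-2}\,dv\,\nu(dx).\tag{10}$$

So $\varphi$ is increasing and concave. It is bounded exactly when there is dust.

By [13, 14], the coalescent comes down from infinity if $\sum1/\psi(n)<\infty$, and otherwise has infinitely many blocks at all times. Now $P(\zeta_k>t)$ is the probability that it has at least $k$ blocks at time $t$. So for $k\ge2$, $\zeta_k$ is a.s. finite in the first case and a.s. infinite in the second.

Call an event *large* if its size exceeds $1/2$. All other events, including pair events, are *small*. Large events occur at a finite rate. Small events give a line at level $n$ the drift

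$$\tilde\psi(n)=a\binom n2+\int_{(0,1/2]}\frac{\psi_x(n)}{1-x}\,\nu(dx)\le2n\varphi(n).$$

### 7.1 Occupation times

For $z\ge1$, let $r_z(n)$ be the integral of $z\wedge\log(\theta(n)/n)$ against the rate of events. Each $r_1(n)$, $n\ge2$, is positive. By the law of large numbers and Fatou's lemma, $\liminf r_1(n)\ge\int(1\wedge\ell)\,d\nu$. If $a>0$, then $r_1(n)\to\infty$. So $\inf_{n\ge2}r_1(n)>0$ always, and $r_1(n)\to\infty$ if there is no dust.

The quantities $1\wedge\log(L_t/L_{t-})$, summed over jumps starting in $[2^i,2^{i+1})$, total at most $2$. The expected time that a line spends in this interval is therefore at most

$$t_i=2\big/\inf_{n\ge2^i}r_1(n)\qquad(i\ge1).\tag{11}$$

The sequence $(t_i)$ is bounded, and tends to $0$ if there is no dust.

Let $o_k(n)$ be the expected time $L^k$ spends at levels $\le n$. We claim that, uniformly in $2\le k\le n$,

$$\frac{c\,\log((n+1)/k)}{M(\log(n+1))+\varphi(n)}\le o_k(n)\le C\,H(\log(n+1)).\tag{12}$$

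The proof is the truncated-mean argument of renewal theory; compare [5]. Take $z=\log(n+1)$. The quantities $z\wedge\log(L_t/L_{t-})$, summed over jumps starting at levels $\le n$, total between $\log((n+1)/k)$ and $2z$. So it suffices to show

$$cM(z)\le r_z(j)\le M(z)+2\varphi(j)\qquad(j\ge2).$$

Small events contribute at most $\tilde\psi(j)/j\le2\varphi(j)$. Large events contribute at most $M(z)$, by Jensen's inequality and $E\theta(j)\le j/(1-x)$.

For the lower bound, the second moment of $\pi(j-1)$ is at most twice its squared mean. The Paley–Zygmund inequality gives $P(\theta(j)/j\ge1/(4(1-x)))\ge1/8$. Hence $r_z(j)\ge M(z)/8-C$. Together with $r_z(j)\ge r_1(j)\ge c$, this proves (12).

### 7.2 Parts (a) and (b)

We first show that $J_k=\infty$ a.s. for $k\ge2$, under either hypothesis. In both cases there is no dust, so $f=\log\varphi$ tends to infinity. By (10),

$$f(n+j)-f(n)\le\frac{j\lambda_n}{n(n-1)\varphi(n)}.$$

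Small events thus increase $f(L^k)$ at mean rate at most $4\lambda_n/n$ when $L^k=n$. By (9) and (M1), it suffices to show that their total contribution to $f(L^k)$ is a.s. infinite.

In case (a) this is immediate, since only finitely many large events precede $\zeta_k<\infty$.

In case (b), let $p_j$ be the probability that a large event takes $L^k$ from below $j$ to at least $j$. By (11) and Markov's inequality, with $i_j=\lfloor\log_2j\rfloor$,

$$p_j\le\sum_{w=0}^{i_j-1}t_{i_j-w}\int_{(1/2,1)}\Big(1\wedge\frac{2^{1-w}}{1-x}\Big)\nu(dx).$$

The integrals are summable in $w$ because $\int\ell\,d\Lambda<\infty$. So $p_j\to0$ by dominated convergence. The part of $f(N)-f(k)$ crossed at large events has mean

$$\sum_{k<j\le N}p_j\,(f(j)-f(j-1))=o(f(N)).$$

The part crossed at small events therefore tends to infinity in probability, as required.

By Theorem 1, all Eves exist a.s. in both cases. This proves (b).

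To finish (a), extend $\tilde\psi$ to real $u\ge2$ by the same formula. Since $\tilde\psi(n)\ge\psi(n)-Cn$ and $\psi(n)/n\to\infty$, we have $\int^\infty du/\tilde\psi(u)<\infty$. The function $u\mapsto\psi_x(u)$ is convex, vanishes at $0$, and equals $u(u-1)\int_0^x(x-v)(1-v)^{u-2}dv$. Hence $\tilde\psi(u)/u$ is nondecreasing and $\tilde\psi(u)/(u(u-1))$ is nonincreasing. It follows that

$$1\le u\tilde\psi'(u)/\tilde\psi(u)\le3.\tag{13}$$

On the convex set $\mathcal K=\{u\ge2,\ v\ge2u\}$ define

$$I(u,v)=\int_u^v\frac{ds}{\tilde\psi(s)},\qquad F=-\log I.$$

By (13), $I\ge u/(8\tilde\psi(u))\ge v/(8\tilde\psi(v))$. Differentiating and using (13) again, we find that

$$uF_u,\quad vF_v,\quad u^2F_{uu},\quad uvF_{uv},\quad v^2F_{vv}$$

are bounded on $\mathcal K$. Moreover,

$$F_u\tilde\psi(u)+F_v\tilde\psi(v)=0.\tag{14}$$

Fix $k\ge2$ and write $(L,L')=(L^k,L^{k+1})$. Summing over small events before $\zeta_{k+1}$ that start in $\mathcal K$, define

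$$N_t=\sum_{s\le t}(F_u\Delta L_s+F_v\Delta L'_s),\qquad S_t=\sum_{s\le t}\Big[\Big(\frac{\Delta L_s}{L_{s-}}\Big)^2+\Big(\frac{\Delta L'_s}{L'_{s-}}\Big)^2\Big],$$

with the derivatives evaluated before the jump. By (4), the compensator of $S$ is at most $Ct$. By (14), $N$ has compensator zero, and its predictable quadratic variation is at most $Ct$. As $\zeta_{k+1}<\infty$, both sums converge a.s.

Suppose $\zeta_k=\zeta_{k+1}$. Since $Q_*=0$, there is $t_0<\zeta_k$ such that on $[t_0,\zeta_k)$ the pair stays in $\mathcal K$ and no large event occurs. Taylor's formula gives

$$F(L_t,L'_t)\le F(L_{t_0},L'_{t_0})+N_t-N_{t_0}+CS_t.$$

So $F(L_t,L_t')$ stays bounded above. But $L_t\to\infty$ forces $I(L_t,L'_t)\to0$, a contradiction. Thus $\zeta_{k+1}<\zeta_k$ a.s. Finally, $\zeta_2<\infty=\zeta_1$. ∎

### 7.3 Two lemmas

In parts (c) and (d) we have $\varphi(n)=O(\log n)$, using (10) for (d). So the coalescent stays infinite and no line explodes. We assume this from now on.

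**Lemma 7.** If $EJ_m\to0$ as $m\to\infty$, then $P(E_k)=0$ for all $k\ge2$.

*Proof.* Take $j$ so large that $EJ_m\le1/8$ for all $m>j$. Expanding the product and applying the strong Markov property at the successive chosen levels gives

$$E\prod_{n\text{ visited by }L^{j+1}}\Big(1+\frac4n\Big)\le\sum_{r\ge0}2^{-r}=2.$$

On $E_j$, Lemma 6 gives $\chi(L^j_t,L^{j+1}_t)\to1$. Since $(n+1)/(n-1)\le1+4/n$, the second inequality in (6) and Fatou's lemma yield

$$P(E_j)\le2\chi(j,j+1)\le4/j^2.$$

At time $t$, start a line from every level. The later ratio $L^k/L^{k+1}$ is the product of the ratios of the lines started from $j$ and $j+1$, over $L^k_t\le j<L^{k+1}_t$. Each factor converges. If the product tends to $0$, so does one factor. Therefore

$$P(E_k)\le E\sum_{j\ge L^k_t}P(E_j),$$

and the right side tends to $0$ as $t\to\infty$. ∎

**Lemma 8.** Let $g$ decrease to $0$, and put $K_k=\int_0^\infty g(L^k_t)\,dt$.

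1. Either $EK_k\to0$, or $K_k=\infty$ a.s. for all $k\ge2$.
2. If $\Sigma(g)<\infty$, the first alternative holds.
3. If $\Sigma(g)=\infty$ and $\varphi(n)=O(M(\log(n+1)))$, the second holds.

*Proof.* The lines are ordered, so $EK_k$ is nonincreasing in $k$. The same is true of the mean of $K_k^N=\int g(L^k_t)\mathbf 1\{L^k_t\le N\}\,dt$. The Markov property then gives $E(K^N_k)^2\le2(EK^N_k)^2<\infty$.

If the first alternative fails, there is $\delta>0$ with $EK_k>2\delta$ for all $k$. The Paley–Zygmund inequality, with $N$ large, gives $P(K_k>\delta)\ge1/8$ for all $k$. So for $s\le t$, given the past at time $s$, the event $\{\int_t^\infty g(L^k_r)\,dr>\delta\}$ has probability at least $1/8$. Letting $t\to\infty$, the same holds for $\{K_k=\infty\}$. Lévy's zero–one law proves assertion 1.

The other assertions follow from assertion 1, (12) and

$$EK_k=\sum_{n\ge k}(g(n)-g(n+1))\,o_k(n).\tag{15}$$

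∎

### 7.4 Part (c)

For $2^i\le n<2^{i+1}$, concavity and (10) give $\lambda_n/n\le4(\varphi(2^i)-\varphi(2^{i-1}))$. These bounds are summable in $i$, since $\varphi$ is bounded. By (11), $EJ_m\to0$. Lemma 7 gives the first assertion.

The particle at level $n$ is a parent at rate $h(n)=\int x(1-x)^{n-1}\nu(dx)$, which decreases to $0$. If the particle on $L^k$ is never a parent, $U_k$ always has frequency zero. If it is a parent once, $U_k$ occurs at least twice in each later $\eta_t$. It is then an atom of $\rho_t$, because $\eta_t$ is conditionally i.i.d. The particle at level $1$ is a.s. a parent.

Apply Lemma 8 with $g=h$. If $\Sigma(h)=\infty$, then by (M1) every initial particle is a.s. a parent. If $\Sigma(h)<\infty$, particle $k$ is a parent with probability at most $EK_k\to0$. The probability that all of them are parents is then zero.

Finally,

$$\Sigma(h)=\int x\sum_{n\ge2}x(1-x)^{n-1}H(\log(n+1))\,\nu(dx).$$

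The inner sum is bounded for $x>1/2$. For $x\le1/2$ it is comparable to $H(\log(1/x))$. For the lower bound, $H$ is nondecreasing and a geometric variable of parameter $x$ is at least $1/x$ with probability at least $1/4$. For the upper bound, use $H(z')\le H(z)(1+z'/z)$ and Jensen's inequality. This gives the stated integral test. ∎

### 7.5 Part (d)

If $\Sigma(g)<\infty$, then $EJ_k\le C\,EK_k\to0$ by Lemma 8, and Lemma 7 applies.

Let $\Sigma(g)=\infty$, and suppose that $EK_k\to0$. By (15),

$$EK_k\ge\sum_{n=k}^{N-1}(g(n)-g(n+1))\,o_k(n)+g(N)\,o_k(N).$$

Using (12), summation by parts and (10), we obtain

$$EK_k\ge\frac{c\sum_{n=k}^Ng(n)\log(1+1/n)}{M(\log(N+1))+\varphi(N)}\ge c_1\frac{\varphi(N)-\varphi(k)}{M(\log(N+1))+\varphi(N)},$$

where $c_1>0$ does not depend on $k$ or $N$. Choose $k$ with $EK_k\le c_1/2$. Then $\varphi(N)\le2\varphi(k)+M(\log(N+1))$ for all $N\ge k$. Assertion 3 of Lemma 8 now gives a contradiction.

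So $K_k=\infty$ a.s. for every $k\ge2$. By (9), $J_k=\infty$ a.s., and Theorem 1 gives all the Eves. ∎

## References

1. J. Bertoin, J.-F. Le Gall, Stochastic flows associated to coalescent processes, *Probab. Theory Related Fields* 126 (2003).
2. A. Blancas, A. González Casanova, S. Hummel, S. Palau, Fixation and stationary times for the Λ-Wright–Fisher process, arXiv:2308.09218.
3. P. Donnelly, T. G. Kurtz, Particle representations for measure-valued population models, *Ann. Probab.* 27 (1999).
4. T. Duquesne, C. Labbé, On the Eve property for CSBP, *Electron. J. Probab.* 19 (2014); arXiv:1305.6502.
5. K. B. Erickson, The strong law of large numbers when the mean is undefined, *Trans. Amer. Math. Soc.* 185 (1973).
6. C. Foucart, C. Ma, Continuous-state branching processes, extremal processes and super-individuals, *Ann. Inst. H. Poincaré Probab. Statist.* 55 (2019).
7. E. Foxall, J. Labossière, Takeover, fixation and identifiability in finite neutral genealogy models, arXiv:2104.00193.
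8. O. Hénard, The fixation line in the Λ-coalescent, *Ann. Appl. Probab.* 25 (2015).
9. C. Labbé, Genealogy of flows of continuous-state branching processes via flows of partitions and the Eve property, *Ann. Inst. H. Poincaré Probab. Statist.* 50 (2014); arXiv:1205.0764.
10. C. Labbé, From flows of Λ-Fleming-Viot processes to lookdown processes via flows of partitions, *Electron. J. Probab.* 19 (2014), no. 55; arXiv:1107.3419.
11. A. Lambert, The branching process with logistic growth, *Ann. Appl. Probab.* 15 (2005).
12. P. Pfaffelhuber, A. Wakolbinger, The process of most recent common ancestors in an evolving coalescent, *Stochastic Process. Appl.* 116 (2006).
13. J. Pitman, Coalescents with multiple collisions, *Ann. Probab.* 27 (1999).
14. J. Schweinsberg, A necessary and sufficient condition for the Λ-coalescent to come down from infinity, *Electron. Commun. Probab.* 5 (2000).
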